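\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DontPrintSemicolon
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\In}{\mathbf{In}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Decremental Strongly-Connected Components in Near-Linear Time: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Strongly-Connected Components (SCCs) of a static digraph with $n$ vertices
and $m$ edges can be found in linear time [Tarjan, SICOMP 72]. For
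\emph{decremental} graphs, whose edges are deleted one at a time, Bernstein,
Probst and Wulff-Nilsen [STOC 19] showed how to maintain the SCCs, and hence
Single-Source Reachability (SSR), in expected total time $O(m\log^4 n)$ with
constant query time.

We give a short, self-contained proof of their theorem. We keep the idea of a
hierarchy, but each level is now run by a single loop: take a vertex that is far
from a random root, and either cut off a small ball around it or draw a new
root. No static decomposition procedure is needed, and the analysis of the
random root comes down to the triangle inequality. Changing only the rule for
when a ball stops growing improves the total time to $O(m\log^3 n\log\log n)$.
\end{abstract}

\section{Introduction}

Two vertices of a directed graph $G=(V,E)$ are \emph{strongly-connected} if each
can reach the other. The classes of this equivalence relation are the
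Strongly-Connected Components (SCCs) of $G$. The Single-Source Reachability
(SSR) problem asks which vertices can be reached from a given source. Both
problems take linear time in a static graph \cite{Tar72}. We study them in the
\emph{decremental} setting, where an adversary deletes edges and we are charged
the total time for all deletions.

Even and Shiloach \cite{ES81} (see \cite{HK95} for directed graphs) obtained
total time $O(mn)$ for SSR. For SCCs, this bound was reached by Roditty and
Zwick \cite{RZ08} with randomization and by {\L}\k{a}cki \cite{Lac13} without.
Henzinger, Krinninger and Nanongkai \cite{HKN14,HKN15} lowered it to
$mn^{0.9+o(1)}$, and Chechik et al.\ \cite{CHI16} to $\tilde O(m\sqrt n)$.
Bernstein, Probst and Wulff-Nilsen \cite{BPW19} (see also \cite{Pro20}) then
achieved expected time $O(m\log^4 n)$. Deterministic algorithms followed, with
total time $mn^{2/3+o(1)}$ \cite{BPS20} and $m^{1+o(1)}$ \cite{BCK24}. These use
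heavier machinery and do not give a polylogarithmic overhead.

In this paper, we give a simpler proof of the main theorem of \cite{BPW19}.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices and initially $m$ edges. There is
a data structure that supports
\begin{itemize}
\item $\textsc{Delete}(u,v)$, which removes the edge $(u,v)$, and
\item $\textsc{Query}(u,v)$, which reports whether $u$ and $v$ lie in the same SCC,
\end{itemize}
with expected total update time $O(m\log^4 n)$ and worst-case query time $O(1)$.
Reachability from a fixed source $s$ can be maintained within the same bounds.
The bounds hold against an oblivious adaptive adversary.
\end{theorem}

As in \cite{BPW19}, such an adversary may choose its deletions after seeing the
answers to earlier queries, but has no other access to the random choices of the
algorithm. Our answers are always correct.

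The proof uses no outside results. It also makes the running time easy to
improve: in appendix \ref{sec:faster} we change one inequality in the algorithm
and obtain the following bound, which to our knowledge is new.

\begin{theorem}\label{thm:faster}
Theorem \ref{thm:main} holds with expected total update time
$O(m\log^3 n\log\log n)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $G$ for the current graph and $E$ for its \emph{initial} edge set.
\emph{Stage} $t$ is the state after $t$ deletions. We drop self-loops, replace
parallel edges by one edge with a counter, and set isolated vertices aside. Thus
$n\le 2m$ and $\log m=O(\log n)$. A search tree on $E$ locates a deleted edge in
time $O(\log n)$.

For $F\subseteq E$, let $\deg_F(v)$ be the number of edges of $F$ that enter or
leave $v$, whether or not they have been deleted. Let
$\vol_F(X)=\sum_{v\in X}\deg_F(v)$, and call $\vol(X)=\vol_E(X)$ the
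\emph{volume} of $X$. We use the parameters
\[
D=\lceil\log_{3/2}(2m)\rceil,\qquad \eps=\frac1{4D},\qquad
\delta=2+\lceil\log_{1+\eps}(2m)\rceil .
\]
Note that $D=O(\log n)$ and $D\le\delta=O(\log^2 n)$.

\begin{definition}\label{def:level}
A \emph{level} $(\cP,F)$ consists of a partition $\cP$ of $V$ into \emph{blocks}
and a set $F\subseteq E$ of \emph{marked} edges. It changes only by marking an
edge, or by a \emph{split}, which moves a nonempty subset of a block into a new
block. (Empty blocks are discarded.) Each vertex is moved at most $D$ times. At
every stage,
\begin{enumerate}
\item[(L1)] any two vertices in the same block are strongly-connected in $G$, and
\item[(L2)] the blocks can be ordered so that every unmarked edge of $G$ between
different blocks goes from an earlier block to a later one.
\end{enumerate}
\end{definition}

Each vertex stores the name of its block, and each block stores a list of its
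vertices. The order in (L2) appears only in proofs.

Given a level, let an edge $e$ have length $w(e)=1$ if it is marked and $w(e)=0$
otherwise. Let $C$ be a union of blocks; it remains one at all later stages. For
$u,v\in C$, let $\dist_C(u,v)$ be the distance from the block of $u$ to the
block of $v$ in the graph obtained from $G[C]$ by contracting every block. We
define the balls
\[
\Out_C(x,j)=\{v\in C:\dist_C(x,v)\le j\},\qquad
\In_C(x,j)=\{v\in C:\dist_C(v,x)\le j\},
\]
which are again unions of blocks. Besides the triangle inequality, we use three
immediate facts. For fixed $C$, deletions, markings and splits never decrease
$\dist_C$. If $U\subseteq C$ is a union of blocks, then $\dist_C\le\dist_U$ on
$U$. Finally, if $\dist_C(u,v)$ is finite, then $u$ reaches $v$ in $G$, by (L1).

\section{Overview}\label{sec:overview}

\paragraph{The hierarchy.}
The partition into singletons, with every edge marked, is a level. At the other
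extreme, the blocks of a level with no marked edges are exactly the SCCs. We get
from the first to the second by applying the following lemma $O(\log n)$ times.

\begin{lemma}\label{lma:halve}
Suppose that the deletions and the changes to a level $(\cP,F)$ are fixed in
advance and revealed stage by stage. Then we can maintain a level $(\cP',F')$
with $|F'|\le|F|/2$ at every stage, in expected total time $O(mD\delta)$. The
guarantees on $(\cP',F')$ hold for every outcome of the random choices.
\end{lemma}

\paragraph{Building the next level.}
We keep a nested family of vertex sets, called \emph{clusters}, starting with
$V$. Each cluster $C$ has a random root and maintains distances to and from it
up to depth $3\delta$. When a vertex $x$ is found beyond this depth, we grow an
out-ball and an in-ball around $x$, each until its boundary is sparse. If one of
them has at most two thirds of the volume of $C$, we put its boundary into $F'$
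and make it a new cluster. Otherwise we draw a new root. The vertices of $C$ that
have not been cut off form a block of $\cP'$.

\paragraph{Why the root rarely changes.}
The main point is that $C$ keeps measuring distances in \emph{all} of $C$,
including the balls that were cut off. These distances are unaffected by
anything we do, so we may look ahead to the last stage at which some vertex $z$
has two large balls. A third of the volume of $C$ is then close to $z$ in both
directions, and a root drawn from this part is never replaced. So each cluster
draws at most three roots in expectation.

\paragraph{A contrast to the algorithm of Bernstein et al.\ \cite{BPW19}.}
In \cite{BPW19}, a level consists of the exact SCCs of the graph that remains
once the separators are removed, and distances are measured inside these SCCs.
Every cut therefore changes the distances in a way that depends on the root, and
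the analysis has to separate these changes from the external ones. Moreover, each
new piece is first brought to small diameter by a recursive static procedure,
\textsc{Split}. This procedure has its own ES-trees and its own analysis, and a
further amortization is needed to bring its cost down from $O(m\log^5 n)$.

Condition (L1) asks only for strong connectivity in $G$. A block may be held
together by vertices outside it, and even its root may have been cut off. With
this freedom we need no \textsc{Split} procedure, no separate preprocessing, no
removal of vertices from ES-trees, and no separators that are balanced against
both sides. The price is some memory, since a vertex belongs to up to $D+1$
clusters of a level at once.

\paragraph{Where the ingredients come from.}
The hierarchy, the $0/1$ lengths and the generalized ES-tree are from
\cite{BPW19}. Random roots are due to Roditty and Zwick \cite{RZ08}, and Chechik
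et al.\ \cite{CHI16} combined them with ball growing, which goes back to Awerbuch
\cite{Awe85}. Interleaving two searches is a device of \cite{ES81} that is also
used in \cite{BPW19}. Ordered partitions whose parts are close together only in
the uncut graph were used for decremental shortest paths in \cite{BPW20}. The
observation that large balls must intersect underlies the static low-diameter
decomposition of \cite{BNW22}. A static procedure of \cite{BFHL25} cuts off balls
until it meets a large one, and then cuts around the vertices far from its
center. Our contribution is the loop of algorithm \ref{alg:repair}, which runs on
a set that never changes, and its analysis in lemma \ref{lma:roots}.

\section{Generalized ES-trees}\label{sec:ges}

In sections \ref{sec:ges} to \ref{sec:delete}, blocks, marks and distances refer
to the given level $(\cP,F)$ unless we say otherwise. The following version of
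the generalized ES-tree (GES) of \cite{BPW19} combines ideas of
\cite{ES81} and \cite{Ita88}. It stores only labels and counters.

\begin{lemma}\label{lma:ges}
Let $C$ be a union of blocks at some stage, let $r\in C$, and let
$\Delta=3\delta+1$. From that stage on, given the changes inside $C$, we can
maintain $\min\{\dist_C(r,v),\Delta\}$ and $\min\{\dist_C(v,r),\Delta\}$ for all
$v\in C$, deterministically and in total time $O(\delta\,\vol(C))$.
\end{lemma}

\begin{proof}
We treat distances from $r$; for distances to $r$, reverse all edges. Each block
$X\subseteq C$ has a label $\ell(X)$, initially $0$. In a split, both parts
inherit the label. An edge $e$ of $G[C]$ from a block $Y$ to a different block
$X$ \emph{supports} $X$ if $\ell(Y)+w(e)\le\ell(X)$. At the start, and after
applying the changes of each stage, we repeat the following rule as long as
possible:
\begin{quote}
if $r\notin X$, $\ell(X)<\Delta$ and no edge supports $X$, increase $\ell(X)$ by one.
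\end{quote}

We always have $\ell(X)\le\dist_C(r,X)$. Since distances never decrease, we only
need to check this when the rule is applied to a block $X$ at finite distance.
Let $e$ be the last edge of a shortest path to $X$, coming from a block $Y\ne X$.
As $e$ does not support $X$,
\[
\dist_C(r,X)=\dist_C(r,Y)+w(e)\ge\ell(Y)+w(e)>\ell(X).
\]

Conversely, suppose that the rule no longer applies and $\ell(X)<\Delta$. Walk
backwards from $X$ along supporting edges. Each step either lowers the label, or
keeps the label and uses an unmarked edge, in which case it moves to an earlier
block in the order of (L2). So the walk ends, and it can only end at the block of
$r$. Its length is at most $\ell(X)$. Hence
$\ell(X)=\min\{\dist_C(r,X),\Delta\}$ for every block $X$.

To implement the rule, we count the supporting edges of each block and keep a
list of the blocks to which the rule applies. An edge has to be re-examined, in
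constant time, only when it is deleted or marked, when an endpoint is moved, or
when the label of an endpoint's block increases. This happens $O(D+\Delta)
=O(\delta)$ times for each edge incident to $C$.
\end{proof}

\section{Finding Separators}\label{sec:sep}

Our separators come from ordinary ball growing, with the boundary compared to
the marked edges at the ball.

\begin{lemma}\label{lma:sep}
Let $U$ be a union of blocks and $x\in U$. There is a procedure
$\textsc{OutSeparator}(x,U)$ that returns a pair $(B,S)$ in time $O(\vol(B))$,
such that
\begin{enumerate}
\item $B=\Out_U(x,j)$ for some $j\le\delta$,
\item $S$ is the set of edges of $G$ from $B$ to $U\setminus B$, and
\item $|S|\le\eps\,\vol_F(B)$.
\end{enumerate}
The procedure $\textsc{InSeparator}(x,U)$ does the same with all edges reversed.
\end{lemma}

\begin{proof}
Let $B_j=\Out_U(x,j)$ and $a_j=\vol_F(B_j)$. We compute $B_0,B_1,\dots$ by a
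breadth-first search with $0/1$ lengths that takes in whole blocks at a time. We
return $B=B_j$ for the first $j\ge1$ with
\begin{equation}\label{eq:stop}
a_j-a_{j-1}\le\eps\,a_{j-1}.
\end{equation}
Only edges incident to $B$ are scanned, which gives the running time. An edge
from $B_j$ to $U\setminus B_j$ is marked and has its tail in
$B_j\setminus B_{j-1}$, since otherwise its head would be in $B_j$. So
$|S|\le a_j-a_{j-1}\le\eps a_j$.

If \eqref{eq:stop} fails for $j=1,\dots,k$, then $a_1\ge1$ and
$2m\ge a_k\ge(1+\eps)^{k-1}$. Thus $k\le\delta-1$, and the search stops at some
$j\le\delta$.
\end{proof}

\section{Handling deletions}\label{sec:delete}

We now prove lemma \ref{lma:halve}. A \emph{cluster} is a union of blocks $C$
that is fixed when it is created and is kept forever. It stores a
\emph{remainder} $U_C\subseteq C$, which is also a union of blocks, a \emph{root}
$r_C\in C$, and the GES of lemma \ref{lma:ges} for $C$ and $r_C$. A vertex
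$x\in C$ is \emph{far} if
\[
\dist_C(r_C,x)>3\delta\qquad\text{or}\qquad\dist_C(x,r_C)>3\delta .
\]
To \emph{draw a root} for $C$, we pick $r_C\in C$ with fresh randomness, each
vertex $v$ with probability $\deg_E(v)/\vol(C)$, and build the GES anew. To
\emph{create} a cluster $C$, we set $U_C=C$ and draw a root. The partition $\cP'$
consists of the nonempty remainders.

At stage $0$ we set $F'=\emptyset$, create the cluster $V$ and call
$\textsc{Repair}(V)$, given in algorithm \ref{alg:repair}. At each later stage we
pass the deletion and the changes of $(\cP,F)$ to every GES that they affect, and
then call $\textsc{Repair}$ on the clusters concerned.

\begin{algorithm}[ht]
\caption{$\textsc{Repair}(C)$}\label{alg:repair}
\While{some vertex $x\in U_C$ is far}{
  Run $\textsc{OutSeparator}(x,U_C)$ and $\textsc{InSeparator}(x,U_C)$ in
  alternating steps, until one returns a pair $(B,S)$ with
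  $\vol(B)\le\frac23\vol(C)$ or both have returned.\label{lne:search}\;
  \eIf{such a pair $(B,S)$ was returned}{
    $F'\gets F'\cup S$ and $U_C\gets U_C\setminus B$.\label{lne:cut}\;
    Create the cluster $B$ and call $\textsc{Repair}(B)$.\label{lne:create}\;
  }{
    Draw a new root for $C$.\label{lne:redraw}\;
  }
}
\end{algorithm}

We call the cluster $B$ of line \ref{lne:create} a \emph{child} of $C$. The
children of $C$ are disjoint subsets of $C$, each of volume at most
$\frac23\vol(C)$. So the clusters form a tree of depth at most $D$, and
\begin{equation}\label{eq:depth}
\text{every vertex lies in at most $D$ clusters other than $V$.}
\end{equation}

\begin{lemma}\label{lma:correct}
The pair $(\cP',F')$ is a level, and $|F'|\le|F|/2$ at every stage.
\end{lemma}

\begin{proof}
Lines \ref{lne:cut} and \ref{lne:create} add edges to $F'$ and perform one split
of $\cP'$. By \eqref{eq:depth}, each vertex is moved at most $D$ times.

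At the end of a stage, no vertex of a remainder $U_C$ is far. Each of them is
therefore strongly-connected to $r_C$ in $G$, which gives (L1).

Property (L2) is trivial for $\cP'=\{V\}$ and is preserved by deletions. When an
out-ball $B$ is cut from $U_C$, all edges from $B$ to $U_C\setminus B$ enter
$F'$. We preserve (L2) by replacing $U_C$ in the order with $U_C\setminus B$
followed by $B$. For an in-ball we put $B$ first.

Each cluster $B\ne V$ added at most $\eps\,\vol_F(B)$ edges to $F'$ when it was
created, and $\vol_F(B)$ has not decreased since. By \eqref{eq:depth},
\[
|F'|\le\eps\sum_{B\ne V}\vol_F(B)\le\eps D\,\vol_F(V)=2\eps D|F|=|F|/2.\qedhere
\]
\end{proof}

The next lemma is the only probabilistic argument in the paper.

\begin{lemma}\label{lma:roots}
Conditioned on everything that happens before a cluster $C$ is created, the
expected number of roots ever drawn for $C$ is at most $3$.
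\end{lemma}

\begin{proof}
We consider only the stages from the creation of $C$ onwards. The function
$\dist_C$ depends only on $C$, $G$ and $(\cP,F)$, so under the conditioning it is
already determined at all of these stages. Call $x\in C$ \emph{heavy} at a stage
if both $\Out_C(x,\delta)$ and $\In_C(x,\delta)$ have volume more than
$\frac23\vol(C)$. These two balls contain the ones computed in line
\ref{lne:search}. Hence line \ref{lne:redraw} is reached only when some vertex is
both far and heavy.

If no vertex is ever heavy, only one root is drawn. Otherwise, let $t^*$ be the
last stage with a heavy vertex $z$. Let $Z_{out}=\Out_C(z,\delta)$ and
$Z_{in}=\In_C(z,\delta)$ at stage $t^*$, and let $K=Z_{out}\cap Z_{in}$. The set
$K$ does not depend on the roots of $C$, and $\vol(K)>\frac13\vol(C)$.

We claim that a root $r\in K$ is never replaced. Let $x$ be heavy at some stage
$t$, so $t\le t^*$. The ball $\Out_C(x,\delta)$ at stage $t$ and the set $Z_{in}$
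each have more than half of the volume of $C$, so they share a vertex $y$.
Distances at stage $t$ are at most those at stage $t^*$. Thus, at stage $t$,
\[
\dist_C(x,r)\le\dist_C(x,y)+\dist_C(y,z)+\dist_C(z,r)\le3\delta .
\]
Exchanging in and out gives $\dist_C(r,x)\le3\delta$. So no heavy vertex is ever
far, which proves the claim.

Each draw lands in $K$ with probability more than $1/3$, regardless of the
earlier draws, and the lemma follows.
\end{proof}

\begin{lemma}\label{lma:time}
The expected total time to maintain $(\cP',F')$ is $O(mD\delta)$.
\end{lemma}

\begin{proof}
We start with the bookkeeping. The clusters containing a given vertex have
distinct depths. So every vertex, edge and block can keep its data for these
clusters in an array indexed by depth, with constant access time. There are at
most $m$ deletions, $m$ markings and $nD$ splits of $\cP$. We replay them in
order, and route each one to the clusters it affects in time $O(D)$. This takes
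time $O(mD^2)=O(mD\delta)$ in total. Each GES lists a vertex when it becomes far,
and \textsc{Repair} takes $x$ from this list, discarding entries outside $U_C$.

Now consider an iteration of the loop. If it creates a child $B$, then the two
searches have run for $O(\vol(B))$ steps each, since they alternate. We charge
the iteration to the first root of $B$. Otherwise the searches take time
$O(\vol(C))$, which we charge to the new root of $C$. Together with its GES, each
root of a cluster $C$ thus costs $O(\delta\,\vol(C))$.

Let $N_C$ be the number of roots drawn for $C$. We apply lemma \ref{lma:roots} to
the first, second, \dots\ cluster created, and then use \eqref{eq:depth}, to get
\[
\mathbb E\Big[\sum_C N_C\,\vol(C)\Big]\le3\,\mathbb E\Big[\sum_C\vol(C)\Big]
\le 6m(D+1).
\]
Multiplying by $O(\delta)$ gives the bound.
\end{proof}

Lemmas \ref{lma:correct} and \ref{lma:time} together prove lemma \ref{lma:halve}.

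\section{Putting it all together}\label{sec:together}

Let $\cP_0$ be the partition into singletons, $F_0=E$, and
$L=\lfloor\log_2 m\rfloor+1$. For $i=1,\dots,L$, we maintain $(\cP_i,F_i)$ from
$(\cP_{i-1},F_{i-1})$ by lemma \ref{lma:halve}, with independent random bits for
each $i$. At every stage, we update the levels in order of increasing $i$.

We have $|F_L|\le m/2^L<1$, so $F_L=\emptyset$. By (L2), every cycle of $G$ stays
within one block of $\cP_L$. With (L1), this shows that the blocks of $\cP_L$ are
exactly the SCCs of $G$. We answer $\textsc{Query}(u,v)$ in constant time by
comparing the names of the two blocks.

Since the answers are always correct, they depend only on the current graph. Once
the adversary's own random bits are fixed, its sequence of deletions is therefore
fixed as well. Level $i-1$ depends only on this sequence and on the random bits
of levels $1,\dots,i-1$. Conditioned on those bits, the hypothesis of lemma
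\ref{lma:halve} holds for the construction of level $i$. The expected total time
is thus
\[
O(L\cdot mD\delta)=O(m\log^4 n).
\]

For reachability from $s$, we add an edge $(v,s)$ for every $v\ne s$ and ignore
deletions of edges into $s$. This adds at most $n\le2m$ edges and does not change
which vertices $s$ reaches. A vertex is then reachable from $s$ if and only if it
lies in the SCC of $s$. Theorem \ref{thm:main} follows.

\section{Conclusion}

We have shown that near-linear time for decremental SCCs and SSR follows from
ES-trees, ball growing and one short argument about random roots. We close with
two questions.
\begin{itemize}
\item Randomness is used only to hit the set $K$ of lemma \ref{lma:roots}. Is
there a deterministic algorithm with total time $O(m\operatorname{polylog} n)$?
\item Theorem \ref{thm:faster} pays one logarithm each for the number of levels,
the depth of the cluster tree and the depth of the ES-trees. Can two of these be
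amortized together?
\end{itemize}

\begin{thebibliography}{BFHL25}

\bibitem[Awe85]{Awe85} B.~Awerbuch. Complexity of network synchronization.
\emph{J. ACM} 32(4), 1985.

\bibitem[BCK+24]{BCK24} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu,
S.~Meierhans, M.~Probst Gutenberg and S.~Sachdeva. Almost-linear time algorithms
for decremental graphs: min-cost flow and more via duality. \emph{FOCS}, 2024.
arXiv:2407.10830.

\bibitem[BFHL25]{BFHL25} K.~Bringmann, N.~Fischer, B.~Haeupler and R.~Latypov.
Near-optimal directed low-diameter decompositions. arXiv:2502.05687, 2025.

\bibitem[BNW22]{BNW22} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen.
Negative-weight single-source shortest paths in near-linear time. \emph{FOCS},
2022.

\bibitem[BPS20]{BPS20} A.~Bernstein, M.~Probst Gutenberg and T.~Saranurak.
Deterministic decremental reachability, SCC, and shortest paths via directed
expanders and congestion balancing. \emph{FOCS}, 2020. arXiv:2009.02584.

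\bibitem[BPW19]{BPW19} A.~Bernstein, M.~Probst and C.~Wulff-Nilsen. Decremental
strongly-connected components and single-source reachability in near-linear time.
\emph{STOC}, 2019. arXiv:1901.03615.

\bibitem[BPW20]{BPW20} A.~Bernstein, M.~Probst Gutenberg and C.~Wulff-Nilsen.
Near-optimal decremental SSSP in dense weighted digraphs. \emph{FOCS}, 2020.
arXiv:2004.04496.

\bibitem[CHI+16]{CHI16} S.~Chechik, T.~D.~Hansen, G.~F.~Italiano,
J.~{\L}\k{a}cki and N.~Parotsidis. Decremental single-source reachability and
strongly connected components in $\tilde O(m\sqrt n)$ total update time.
\emph{FOCS}, 2016.

\bibitem[ES81]{ES81} S.~Even and Y.~Shiloach. An on-line edge-deletion problem.
\emph{J. ACM} 28(1), 1981.

\bibitem[HK95]{HK95} M.~Henzinger and V.~King. Fully dynamic biconnectivity and
transitive closure. \emph{FOCS}, 1995.

\bibitem[HKN14]{HKN14} M.~Henzinger, S.~Krinninger and D.~Nanongkai.
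Sublinear-time decremental algorithms for single-source reachability and shortest
paths on directed graphs. \emph{STOC}, 2014.

\bibitem[HKN15]{HKN15} M.~Henzinger, S.~Krinninger and D.~Nanongkai. Improved
algorithms for decremental single-source reachability on directed graphs.
\emph{ICALP}, 2015.

\bibitem[Ita88]{Ita88} G.~F.~Italiano. Finding paths and deleting edges in
directed acyclic graphs. \emph{Inf. Process. Lett.} 28(1), 1988.

\bibitem[Lac13]{Lac13} J.~{\L}\k{a}cki. Improved deterministic algorithms for
decremental reachability and strongly connected components. \emph{ACM Trans.
Algorithms} 9(3), 2013.

\bibitem[Pro20]{Pro20} M.~Probst Gutenberg. \emph{Near-optimal algorithms for
reachability, strongly-connected components and shortest paths in partially
dynamic digraphs}. PhD thesis, 2020. arXiv:2011.13702.

\bibitem[RZ08]{RZ08} L.~Roditty and U.~Zwick. Improved dynamic reachability
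algorithms for directed graphs. \emph{SIAM J. Comput.} 37(5), 2008.

\bibitem[Sey95]{Sey95} P.~D.~Seymour. Packing directed circuits fractionally.
\emph{Combinatorica} 15(2), 1995.

\bibitem[Tar72]{Tar72} R.~E.~Tarjan. Depth-first search and linear graph
algorithms. \emph{SIAM J. Comput.} 1(2), 1972.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:faster}}\label{sec:faster}

This appendix is not needed for theorem \ref{thm:main}. We replace
\eqref{eq:stop} by a rule that allows small balls a larger boundary. The rule
goes back to Seymour \cite{Sey95}; we use it in essentially the form of the
lopsided cuts of \cite{BFHL25}.

\begin{proof}
Keep $D$, and redefine $\eps=1/(8D)$ and $\delta=2+\lceil16D\ln(2D)\rceil$. We
still have $\delta\ge D$, and now $\delta=O(\log n\log\log n)$. Let
\[
g(a,c)=a\big(1+\ln(c/a)\big)\ \text{ for }0<a\le c,\qquad g(0,c)=0 .
\]
On the domain $0\le a\le c$, the function $g$ is nondecreasing in both arguments.
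Each cluster $C$ keeps $c=\vol_F(C)$ in a counter, and its searches stop at the
first $j\ge1$ with\footnote{Exact logarithms are not needed. Any estimate between
$g/4$ and $g$ will do if $\delta$ is multiplied by $4$, and a table of integer
logarithms provides one.}
\[
a_j-a_{j-1}\le\eps\,g(a_{j-1},c).
\]
The stopping rule was used only to bound the radius of a ball and the size of
$F'$, so we check these two bounds.

\emph{The radius.} Suppose that the test fails for $j=1,\dots,k$. Then $a_1\ge1$,
and $\lambda_j=1+\ln(c/a_j)$ lies in $[1,2D]$ for $1\le j\le k$. For
$2\le j\le k$ we have $a_j>(1+\eps\lambda_{j-1})a_{j-1}$. Since
$\ln(1+y)\ge y/2$ for $0\le y\le1$,
\[
\lambda_j<\lambda_{j-1}-\ln(1+\eps\lambda_{j-1})\le(1-\eps/2)\lambda_{j-1}.
\]
Hence $1\le\lambda_k\le2D\,e^{-\eps(k-1)/2}$, which gives $k\le\delta-1$.

\emph{The size of $F'$.} Write $p(B)$ for the parent of a cluster $B\ne V$. When
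$B$ was created, it added at most $\eps\,g(\vol_F(B),\vol_F(p(B)))$ edges to
$F'$. The sets $B\subseteq p(B)$ are fixed and $F$ only grows. By the
monotonicity of $g$, the bound therefore also holds with the current set $F$.
Summing over all clusters,
\[
|F'|\le\eps\sum_{v:\,\deg_F(v)>0}\deg_F(v)
\sum_{B\ne V,\ v\in B}\Big(1+\ln\frac{\vol_F(p(B))}{\vol_F(B)}\Big).
\]
The clusters containing $v$ form a chain, so the logarithms telescope and the
inner sum is at most $D+\ln(2m)\le2D$. Thus
$|F'|\le\eps\cdot2|F|\cdot2D=|F|/2$.

The rest of the analysis is unchanged, and gives expected total time
$O(L\cdot mD\delta)=O(m\log^3 n\log\log n)$.
\end{proof}

\end{document}
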